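\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Sharp Recovery Thresholds for Sparse Regularization\\ with Non-Convex $l^q$ Penalty Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Tikhonov regularization with an $l^q$ penalty, $0<q<1$, for the recovery of an
$s$-sparse vector in $\R^N$ from $m$ random linear measurements. For $s\to\infty$ and $s/N\to0$
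we prove that the method has a sharp phase transition, and we locate it. A given vector with
entries of equal modulus requires $c_q\,s\log(N/s)$ measurements, and all $s$-sparse vectors
together require $C_q\,s\log(N/s)$. Both constants are explicit and tend to the Donoho--Tanner
constants $2$ and $2e$ as $q\to1$. For a given vector with arbitrary amplitudes, $s$ is replaced
by an effective sparsity, which can be much smaller. Above the threshold the regularized solutions
converge at the rate $O(\delta)$ with a constant independent of the dimension. Below it, no
parameter choice achieves this. The thresholds are the same for all subgaussian distributions of
the matrix entries.
\end{abstract}

\section{Introduction}

Let $u^\dagger$ solve an operator equation $F(u)=v$, and let data $v^\delta$ with
$\norm{v^\delta-v}\le\delta$ be given. If $u^\dagger$ has few non-zero coefficients in some basis,
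it is commonly approximated by a minimizer $u_\alpha^\delta$ of the Tikhonov functional
\begin{equation}\label{eq:T}
\mathcal T(u)=\norm{F(u)-v^\delta}^p+\alpha\cR_q(u)\,,\qquad \cR_q(u)=\sum_i\abs{u_i}^q\;.
\end{equation}
For $1\le q\le2$, Grasmair, Haltmeier, and Scherzer \cite{GHS08} derived the rate
$\norm{u_\alpha^\delta-u^\dagger}=O(\delta^{1/q})$ from a source condition and an injectivity
condition. For $q=1$ and linear $F$, conditions of this kind are also necessary \cite{GHS11}, and
the rate holds for every injective, weak*-to-weak continuous operator \cite{FG18}. Linear rates for
$q<1$ were obtained in \cite{BL09,Gra09}.

In all these results the sparse vector has to minimize $\cR_q$ among the solutions of the
equation. If $F$ has a large kernel, then the main question is whether it does, and this is where
exponents $q<1$ are expected to pay off. The standard model for the question is an $m\times N$
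matrix $F$ with independent Gaussian entries and $m\ll N$. For $q>1$ a fixed vector
$u^\dagger\neq0$ is almost surely not recovered, because the gradient of $\cR_q$ at $u^\dagger$
misses the range of $F^*$. For $q=1$ the answer is due to Donoho and Tanner \cite{DT09}. In the
limit of strong undersampling, a given $s$-sparse vector requires $2s\log(N/s)$ measurements, and
the recovery of all $s$-sparse vectors requires $2e\,s\log(N/s)$.

Chartrand \cite{Cha07} observed numerically that far fewer measurements suffice for $q<1$.
Subsequent work showed that $m$ of the order $s+qs\log(N/s)$ is sufficient \cite{CS08} and, for
the recovery of all sparse vectors, necessary \cite{FPRU10}; see also \cite{FL09}. Sharp
thresholds were found in the opposite limit $m/N\to1$ \cite{WXT11}. For smaller $m/N$ there are
bounds \cite{Sto13,WXT11} and non-rigorous replica calculations \cite{ZMWWL17}. To our knowledge,
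the counterparts of the constants $2$ and $2e$ have not been determined for any $0<q<1$. The
methods that are exact for $q=1$ rest on convexity.
\medskip

We determine both thresholds for every $0<q<1$, assuming $s\to\infty$ and $s/N\to0$. They are
$c_q\,s\log(N/s)$ and $C_q\,s\log(N/s)$, with
\begin{equation}\label{eq:cq}
c_q=\frac{4}{(2-q)^2}\Bigl(\frac{q^2(1-q)^{2-2q}}{2^q}\Bigr)^{1/(2-q)},
\qquad
C_q=c_q\,\zeta^{-q/(2-q)}\,,
\end{equation}
where $\zeta\in(0,1)$ is the solution of $c_q(\zeta-1-\log\zeta)=2\zeta^{q/(2-q)}$. Some values
are the following.
\[
\begin{array}{c|ccccc}
q & 0.25 & 0.5 & 0.75 & 0.9 & q\to1\\\hline
c_q & 0.19 & 0.35 & 0.61 & 1.02 & 2\\
C_q & 0.43 & 0.97 & 1.91 & 3.16 & 2e
\end{array}
\]
Above the threshold, $\norm{u_\alpha^\delta-u^\dagger}\le K\delta$ for all noise levels, with $K$
independent of the dimension. Below it, no such estimate holds, however $\alpha$ is chosen (see
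Theorems~\ref{th:ind} and~\ref{th:unif}). This is true for all subgaussian entries, for instance
for random signs.

For $q=1$ the recovery of a given vector does not depend on the moduli of its non-zero entries.
For $q<1$ it does. The number $s$ in the first threshold is then an effective sparsity
$s_q(u^\dagger)$, defined in \eqref{eq:sq}. It equals the size of the support if all non-zero
entries have the same modulus, and it can be of smaller order otherwise.
\medskip

The results follow from an exact computation of the penalty that is needed to reproduce given data
with the wrong columns of $F$. We sort the coefficients of a competing solution by size and follow
its residual block by block. The number of available supports limits the total correlation that
the first $j$ blocks can achieve, and an elementary inequality converts these limits into a lower
bound for the penalty (Proposition~\ref{pr:nsp}). The bound is attained by a matching pursuit whose
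steps are damped by the factor $2(1-q)/(2-q)$ (Proposition~\ref{pr:greedy}).

Several tools come from other work. Nested counting constraints are familiar from the generalized
random energy model \cite{Der85}. The undamped pursuit with fresh columns is essentially the
encoder for sparse regression codes in \cite{VST14}, and the order of the penalty in
Proposition~\ref{pr:greedy} is known from \cite{SY10}. Lemma~\ref{le:head} shows that a union bound
for restricted isometry constants \cite{BCT11} is attained in our regime. Its proof combines a second
moment estimate, similar to those in \cite{GZ22}, with concentration as in \cite{Fri90}. The
exchange of rows in Section~\ref{se:univ} follows an idea used for perceptron models \cite{NS23}.
For $m$ proportional to $N$, universality of restricted singular values was proved in \cite{OT18}.

\section{Notational Preliminaries}

Throughout, $0<q<1$ and $p\ge1$ are fixed, and $\norm{\cdot}$ is the Euclidean norm. For
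$h\in\R^N$ and an index set $S$, the vector $h_S$ agrees with $h$ on $S$ and vanishes elsewhere.
The functional \eqref{eq:T} is continuous and coercive on $\R^N$, and $u_\alpha^\delta$ denotes any
of its global minimizers. All limits refer to a sequence of problems with $N\to\infty$. An event
holds \emph{with high probability} if its probability tends to one.

\begin{assumption}\label{as:main}
We assume the following:
\begin{enumerate}
\item The entries of the $m\times N$ matrix $\sqrt m\,F$ are independent copies of a fixed random
variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$, and $\E e^{c\xi^2}<\infty$ for some $c>0$.
\item Both $L:=\log(N/m)$ and $n:=m/L$ tend to infinity.
\item $\cS$ is a deterministic non-empty family of index sets with $\max_{S\in\cS}\abs S=o(m)$ and
$\log\abs{\cS}\le\tau m+o(m)$, where $\tau\ge0$ is fixed.
\end{enumerate}
\end{assumption}

This assumption is in force until the end of Section~\ref{se:univ}. We call $F$ \emph{Gaussian} if
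$\xi$ is standard normal. The family $\cS$ will later consist of one support or of all supports of
a given size. Constants may depend on $q$, $p$, $\tau$, and the law of $\xi$, but not on $N$.
Whenever $\varepsilon n$ is used as a cardinality, $\varepsilon$ is changed by $o(1)$ so that
$\varepsilon n$ is an integer.

The number $n$ is the natural scale of sparsity. Indeed, uniformly for $k\le Mn$ with $M$ fixed,
\begin{equation}\label{eq:count}
\#\bigl\{U\subset\{1,\dots,N\}:\abs U\le k\bigr\}\le(eN/k)^k=\exp\bigl(mk/n+o(m)\bigr)\;.
\end{equation}
We therefore work with the normalized penalty
\[
\cR(u):=n^{q/2-1}\cR_q(u)=\frac1n\sum_i\bigl(\sqrt n\,\abs{u_i}\bigr)^q\;.
\]
A vector of norm $b$ with $\varepsilon n$ non-zero entries of equal modulus has the penalty
$\varepsilon^{1-q/2}b^q$. We define
\[
\gamma:=\frac{2(1-q)}{2-q}\,,\qquad
\Gamma:=\frac{2^{q/2}\gamma^{q-1}}{q\,(2-\gamma)}\,,\qquad\text{so that}\quad
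c_q=\Gamma^{-2/(2-q)}\;.
\]
Finally, let
\[
I(d):=\frac{d^2-1}{2}-\log d\ge0\,,
\]
and for $\sigma\ge0$ let $\rho(\sigma)\in(0,1]$ be the solution of $I(\rho)=\sigma$. The function
$\rho$ is continuous and decreasing, and $\rho(0)=1$.

\begin{lemma}\label{le:basic}
The following statements hold with high probability.
\begin{enumerate}
\item For fixed $M$ we have $\norm{Fh}\le B_M\norm h$ for all $h$ supported in a set $S\cup U$ with
$S\in\cS$ and $\abs U\le Mn$. Here $B_M$ is a constant.
\item If $M\ge1$ and $z'$ arises from $z\in\R^N$ by deleting its $k\ge Mn$ entries of largest
modulus, then
\[
\norm{z'}+\norm{Fz'}\le B\,M^{1-1/q}\,\cR(z)^{1/q}\;.
\]
Here $B$ does not depend on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A fixed submatrix of $F$ with at most $m$ columns has norm at most a constant times $1+t$, except
with probability $2e^{-mt^2}$ \cite[Theorem 4.4.5]{Ver18}. The first claim follows from
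\eqref{eq:count} and a union bound.

The $i$-th largest entry of $z$ has modulus at most $(\cR_q(z)/i)^{1/q}$. Split $z'$, in decreasing
order of modulus, into groups of $\lceil n\rceil$ entries, numbered $j=0,1,\dots$. Group $j$ has
norm at most $\sqrt2\,(M+j)^{-1/q}\cR(z)^{1/q}$. Apply the first claim with the constant $B_2$ to
each group and sum over $j$, using $q<1$.
\end{proof}

\section{A Sharp Null Space Inequality}\label{se:nsp}

In this section $F$ is Gaussian. We show that a vector $h$ with small image $Fh$ must carry a
certain amount of penalty outside every set $S\in\cS$.

Given $g_0,\dots,g_j\in\R^m$, let $a_i$ be the norm of the orthogonal projection of $g_i$ onto the
span of $g_0,\dots,g_{i-1}$, and let $d_i$ be the distance of $g_i$ from this span. In particular,
$a_0=0$ and $d_0=\norm{g_0}$. The numbers
\[
E_i:=\frac{a_i^2}{2}+I(d_i)
\]
measure how far the vectors are from being orthonormal.

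\begin{lemma}\label{le:entropy}
Fix $M,\varepsilon>0$ and an integer $J\ge0$. With high probability the following holds. Let
$j\le J$, $S\in\cS$, and $\abs U\le Mn$. Let $e_0,\dots,e_j$ be unit vectors supported in pairwise
disjoint sets $S\cup U,U_1,\dots,U_j$ with $\abs{U_i}\le\varepsilon n$. Then the vectors $g_i=Fe_i$
satisfy
\begin{equation}\label{eq:entropy}
\sum_{i=0}^jE_i\le\tau+\frac{\abs U}{n}+(j+1)\,\varepsilon\;.
\end{equation}
\end{lemma}

\begin{proof}
First fix $e_0,\dots,e_j$. The vectors $\sqrt m\,g_i$ are then independent and standard normal.
Hence $ma_i^2$ and $md_i^2$, $0\le i\le j$, are independent $\chi^2$ variables with $i$ and $m-i$
degrees of freedom. By Stirling's formula, $d_i$ has the density $e^{o(m)}d^{-i-1}e^{-mI(d)}$. It
follows that
\begin{equation}\label{eq:laplace}
\E\exp\Bigl(\lambda m\sum_{i=0}^jE_i\Bigr)\le e^{o(m)}\qquad\text{for every fixed }0<\lambda<1\;.
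\end{equation}

Now fix $j$, the cardinality $l=\abs U$, and $\eta>0$. Put $x=\tau+l/n+j\varepsilon$, and note that
$x$ stays bounded. By \eqref{eq:count} there are at most $e^{mx+o(m)}$ choices of the sets. For each
choice take $\eta$-nets of the corresponding $j+1$ unit spheres. Their total dimension is $o(m)$, so
they produce $e^{o(m)}$ tuples. By \eqref{eq:laplace} with $\lambda$ close to one, each tuple
satisfies $\sum_iE_i\le x+\varepsilon/2$, except with probability $e^{-m(x+\varepsilon/4)+o(m)}$.
With high probability this bound therefore holds for all net tuples, all $l$, and all $j$.

If $H$ is the Gram matrix of $g_0,\dots,g_j$, then
\[
\sum_{i=0}^jE_i=\tfrac12\bigl(\operatorname{tr}H-(j+1)-\log\det H\bigr)\;.
\]
The sublevel sets of this function are compact sets of positive definite matrices, and the function
is uniformly continuous near each of them. By Lemma~\ref{le:basic}, the Gram matrix of an arbitrary
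tuple differs by $O(\eta)$ from that of a net tuple. Thus \eqref{eq:entropy} follows if $\eta$ is
small enough.
\end{proof}

The next lemma describes a single block of norm $b$ that reduces the residual from $r$ to $r'$.
It is the source of the constant $\Gamma$.

\begin{lemma}\label{le:step}
For every $\kappa\in(0,1)$ there is $\varepsilon_0>0$ with the following property. Let
$0<\varepsilon\le\varepsilon_0$, let $a,b,r,r'\ge0$ and $d>0$, and assume that
$r'^2\ge(r-ab)_+^2+b^2d^2$. Then, with $E=a^2/2+I(d)$,
\begin{equation}\label{eq:step}
(1-\kappa)\,\Gamma\,(r^q-r'^q)\le\varepsilon^{-q/2}b^q\Bigl[\frac q2\,\varepsilon+\Bigl(1-\frac q2\Bigr)E\Bigr]\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $t,\theta\ge0$. The inequality between the weighted arithmetic and geometric means gives
\[
2t\theta\le t^q\theta^2+t^{2-q}\,,\qquad
\Bigl(1-\frac q2\Bigr)t^{2-q}\le\frac q2\,t^q+(1-q)\,t^2\;.
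\]
Since $1/(2-\gamma)=1-q/2$ and $\gamma/(2-\gamma)=1-q$, we obtain
\[
\frac{2t\theta-\gamma t^2}{2-\gamma}\le t^q\Bigl[\frac q2+\Bigl(1-\frac q2\Bigr)\theta^2\Bigr]\;.
\]
Multiply by $2^{q/2}\gamma^q\varepsilon$ and substitute $X=\sqrt{2\varepsilon}\,\gamma t$ and
$Y=\sqrt{2\varepsilon}\,\theta$. This shows that
\begin{equation}\label{eq:key}
\Gamma\,\frac q2\,(2XY-X^2)\le\varepsilon^{-q/2}X^q\Bigl[\frac q2\,\varepsilon+\Bigl(1-\frac q2\Bigr)\frac{Y^2}2\Bigr]
\qquad\text{for all }X,Y\ge0\;.
\end{equation}

For the proof of \eqref{eq:step} we may assume $r'<r$ and, by homogeneity, $r=1$. Let $\omega>0$ be
small, and suppose first that $E<\omega$. Then $a$ is close to zero and $d$ is close to one. As
$bd\le r'<1$, we have $ab<1$. Therefore $r'^2\ge1-x$, where
\[
0<x:=2ab-b^2d^2\le a^2/d^2\;.
\]
This implies $1-r'^q\le\frac q2\,x/(1-a^2/d^2)$. By \eqref{eq:key} with $X=bd$ and $Y=a/d$, the
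number $\Gamma(1-r'^q)$ is at most $\max\{d^q,d^{q-2}\}/(1-a^2/d^2)$ times the right hand side of
\eqref{eq:step}. We fix $\omega$ so small that this factor is at most $1/(1-\kappa)$.

If $E\ge\omega$, then
\[
1-r'^q\le(ab)^q\le b^q(2E)^{q/2}\le2^{q/2}\omega^{q/2-1}\,b^qE\;.
\]
Hence \eqref{eq:step} holds as soon as
$(1-q/2)\,\varepsilon^{-q/2}\ge2^{q/2}\omega^{q/2-1}\Gamma$.
\end{proof}

\begin{proposition}[Null Space Inequality]\label{pr:nsp}
For every $\kappa>0$, with high probability
\begin{equation}\label{eq:nsp}
\cR(h_{S^c})+\Gamma\norm{Fh}^q\ge\bigl(\Gamma\rho(\tau)^q-\kappa\bigr)\norm{h_S}^q
\qquad\text{for all }S\in\cS\,,\ h\in\R^N\;.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:nsp} for $\kappa<1$, with a constant multiple of $\kappa$ in place of
$\kappa$. Since $\tau$ can be enlarged and $\rho$ is continuous, we may assume $\tau>0$. Put
\[
\rho=\rho(\tau)\,,\qquad\Gamma'=(1-\kappa)\Gamma\,,\qquad\lambda=\frac{q\,\Gamma'\rho^q}{1-\rho^2}\;.
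\]
The expression $\Gamma'd^q+\lambda I(d)$ is convex in $\log d$ and stationary at $d=\rho$. Thus
\begin{equation}\label{eq:lambda}
\Gamma'd^q+\lambda\bigl(I(d)-\tau\bigr)\ge\Gamma'\rho^q\qquad\text{for all }d>0\;.
\end{equation}
Fix $0<\varepsilon<\min\{\varepsilon_0,\kappa/\lambda\}$, with $\varepsilon_0$ from
Lemma~\ref{le:step}.

We only have to consider vectors $h$ with $\norm{h_S}=1$ and $\cR(h_{S^c})\le\Gamma$. Define
\[
U:=\bigl\{i\notin S:(\sqrt n\,\abs{h_i})^q>\lambda\bigr\}\;.
\]
Then $\lambda\abs U/n\le\cR(h_U)\le\Gamma$. Split the remaining part $z=h_{(S\cup U)^c}$, in
decreasing order of modulus, into blocks $z_1,z_2,\dots$ of $\varepsilon n$ entries, and put
$w_j=\varepsilon^{-q/2}\norm{z_j}^q$. The ordering and the definition of $U$ imply
\[
\lambda\ge w_1\ge w_2\ge\cdots\,,\qquad\varepsilon w_{j+1}\le\cR(z_j)\;.
\]
Consequently,
\begin{equation}\label{eq:sumw}
\sum_j\varepsilon w_j\le\cR(z)+\varepsilon\lambda\;.
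\end{equation}

Let $z_0=h_{S\cup U}$ and $r_j=\norm{F(z_0+\dots+z_j)}$. By the second part of
Lemma~\ref{le:basic} there is an integer $J$, independent of $h$ and $N$, such that
$r_J^q\le\norm{Fh}^q+\kappa$. We work on the event of Lemma~\ref{le:entropy} for this $J$ and
$M=\Gamma/\lambda$, and apply that lemma to $e_j=z_j/\norm{z_j}$. If some of the blocks vanish, we
replace $J$ by the index of the last non-zero one.

The vector $F(z_0+\dots+z_{j-1})$ lies in the span of $g_0,\dots,g_{j-1}$. Hence
\[
r_j^2\ge\bigl(r_{j-1}-a_j\norm{z_j}\bigr)_+^2+\norm{z_j}^2d_j^2\,,
\]
and summation of \eqref{eq:step} yields
\begin{equation}\label{eq:tele}
\Gamma'(r_0^q-r_J^q)\le\sum_{j=1}^J\varepsilon w_j+\sum_{j=1}^J\Bigl(1-\frac q2\Bigr)w_j\,(E_j-\varepsilon)\;.
\end{equation}
By \eqref{eq:entropy}, all partial sums of the sequence
\[
I(d_0)-\tau-\abs U/n-\varepsilon\,,\quad E_1-\varepsilon\,,\quad\dots\,,\quad E_J-\varepsilon
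\]
are non-positive. The weights $\lambda,(1-q/2)w_1,\dots,(1-q/2)w_J$ are non-negative and
non-increasing. Summation by parts therefore shows that the last sum in \eqref{eq:tele} is at most
$\lambda\bigl(\tau+\abs U/n+\varepsilon-I(d_0)\bigr)$. Moreover, $r_0=d_0\norm{z_0}\ge d_0$. Together
with \eqref{eq:lambda} and \eqref{eq:sumw} we obtain
\[
\Gamma'\rho^q\le\Gamma'd_0^q+\lambda\bigl(I(d_0)-\tau\bigr)
\le\Gamma'r_J^q+\cR(z)+\cR(h_U)+2\varepsilon\lambda\;.
\]
The right hand side is at most $\Gamma\norm{Fh}^q+\cR(h_{S^c})+(\Gamma+2)\kappa$, which proves the
claim.
\end{proof}

\section{Construction of Competing Solutions}\label{se:constr}

We continue to assume that $F$ is Gaussian and show that the constant $\Gamma\rho(\tau)^q$ in
\eqref{eq:nsp} cannot be improved in the two cases of interest. The first construction follows the
case of equality $t=\theta=1$ in the proof of Lemma~\ref{le:step}.

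\begin{proposition}[Damped Pursuit]\label{pr:greedy}
Let $A$ be a deterministic set of at least $N/2$ indices, and let $y\in\R^m$ be independent of the
columns of $F$ with index in $A$. For every $\kappa>0$, with high probability there is a vector $z$
supported in $A$ such that
\[
y+Fz=0\qquad\text{and}\qquad\cR(z)\le(\Gamma+\kappa)\norm y^q\;.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be small, and put
\[
k=\varepsilon n\,,\qquad b=\gamma\sqrt{2\varepsilon}\,,\qquad T=\sqrt{2(1-\varepsilon)L}\,,\qquad J=\lceil L\rceil\;.
\]
Reserve $2m$ indices of $A$ and split the others into $J$ groups of at least $N/(4L)$ indices each.
Starting from $y_0=y$, we use one group in each step.

Suppose that $y_j\neq0$ has been constructed, and let $e=y_j/\norm{y_j}$. The columns $f_i$ in the
next group are independent of $e$. Each of them satisfies $T\le\sqrt m\,\langle f_i,e\rangle\le T+1$
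with probability at least $\exp(-(1-\varepsilon)L-O(\sqrt L))$. Since $N=me^L$, the expected number
of such columns exceeds $2m$ for large $N$. By Chernoff's bound there are at least $k$ of them,
except with probability $e^{-m/4}$. Select the first $k$, and let $g$ be their sum divided by
$\sqrt k$. Then
\[
a:=\langle g,e\rangle=\sqrt{2\varepsilon(1-\varepsilon)}+o(1)\;.
\]
The components of the columns orthogonal to $e$ are independent of the selection. Hence
$\norm{g-ae}^2\le1+\varepsilon$, except with probability $e^{-cm}$, where $c>0$ depends on
$\varepsilon$. As $J=o(m)$, with high probability no exception occurs in any step.

We give the selected columns the coefficient $-b\norm{y_j}/\sqrt k$. The new residual
$y_{j+1}=y_j-b\norm{y_j}g$ satisfies, for large $N$,
\[
\frac{\norm{y_{j+1}}^2}{\norm{y_j}^2}\le(1-ab)^2+(1+\varepsilon)b^2
\le1-2\gamma(2-\gamma)\varepsilon+11\varepsilon^2=:\vartheta^2<1\;.
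\]
The step adds $\varepsilon^{1-q/2}b^q\norm{y_j}^q=2^{q/2}\gamma^q\varepsilon\norm{y_j}^q$ to the
penalty. All steps together add at most
\[
\frac{2^{q/2}\gamma^q\varepsilon}{1-\vartheta^q}\,\norm y^q=\bigl(\Gamma+O(\varepsilon)\bigr)\norm y^q\;.
\]

The smallest singular value of the reserved $m\times2m$ submatrix tends to $\sqrt2-1$ in
probability. Thus $y_J$ can be cancelled by a vector of norm at most $3\vartheta^L\norm y$ supported
in the reserved indices. By H\"older's inequality its penalty is at most
$(2L)^{1-q/2}3^q\vartheta^{qL}\norm y^q=o(1)\norm y^q$.
\end{proof}

If the support may depend on $F$, it can be chosen such that the data are unusually small.

\begin{lemma}\label{le:head}
Let $s/n\to\sigma\in(0,\infty)$ and $\kappa>0$. With high probability there is a set $S$ of $s$
indices, all at most $N/2$, such that $x=s^{-1/2}\mathbf 1_S$ satisfies
$\norm{Fx}\le\rho(\sigma)+\kappa$.
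\end{lemma}

\begin{proof}
Write $\rho=\rho(\sigma)$. Among the first $N/2$ indices take $s$ disjoint groups of size
$M=\lfloor N/(2s)\rfloor$, and consider the sets $S$ that contain one index from each group. Their
number is $M^s=e^{\sigma m+o(m)}$. Let $Z$ count the corresponding vectors $x$ with
$\norm{Fx}\le\rho$. The density in the proof of Lemma~\ref{le:entropy} shows that
$\Prob(\norm{Fx}\le\rho)=e^{-\sigma m+o(m)}$. Hence $\E Z=e^{o(m)}$.

The function $\psi(\beta)=\frac12(\log(1+\beta)-\beta\rho^2)$ attains its maximum $\sigma$ at
$\beta_*=\rho^{-2}-1$. Its derivative is $\beta_*-\beta$ times the positive decreasing function
$\rho^2/(2+2\beta)$. Therefore $\psi(\theta\beta_*)/\psi(\beta_*)$ is at least the corresponding ratio
of integrals of $\beta_*-\beta$, that is,
\begin{equation}\label{eq:psi}
\psi(\theta\beta_*)\ge\bigl(1-(1-\theta)^2\bigr)\sigma\qquad\text{for }0\le\theta\le1\;.
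\end{equation}
Let $\langle x,x'\rangle=t\in[0,1]$. Then $m(\norm{Fx}^2+\norm{Fx'}^2)$ is distributed as
$(1+t)W+(1-t)W'$ with independent $\chi^2_m$ variables $W$ and $W'$. By Chernoff's bound, for every
$\beta\ge0$,
\[
\Prob\bigl(\norm{Fx}\le\rho,\ \norm{Fx'}\le\rho\bigr)
\le\exp\bigl(-m\psi((1+t)\beta)-m\psi((1-t)\beta)\bigr)\;.
\]
Choose $\beta=\beta_*/(1+t)$ and use \eqref{eq:psi} with $\theta=(1-t)/(1+t)$. Since
$(1-\theta)^2=4t^2/(1+t)^2\le t$, the probability is at most $e^{-(2-t)\sigma m}$. Consequently,
\[
\E Z^2\le\sum_{j=0}^s\binom sjM^{2s-j}e^{-(2-j/s)\sigma m}\le2^se^{o(m)}=e^{o(m)}\,,
\]
and $\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge e^{-o(m)}$.

The minimum of $\norm{Fx}$ over our vectors is an $m^{-1/2}$-Lipschitz function of the entries of
$\sqrt m\,F$. By Gaussian concentration it differs from its mean by more than $\kappa/2$ with
probability at most $2e^{-m\kappa^2/8}$. The mean is therefore at most $\rho+\kappa/2$ for large
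$N$, and the claim follows.
\end{proof}

\section{Non-Gaussian Operators}\label{se:univ}

We return to a general matrix $F$ as in Assumption~\ref{as:main} and compare it with an independent
Gaussian matrix $G$ of the same size.

\begin{proposition}[Universality]\label{pr:univ}
Fix $B>0$. Let $\cK\subset\R^N$ be deterministic and non-empty, and assume that every $h\in\cK$
satisfies $\norm h\le B$ and $\cR(h_{S^c})\le B$ for some $S\in\cS$. Then
\[
\inf_{h\in\cK}\norm{Fh}-\inf_{h\in\cK}\norm{Gh}\to0\qquad\text{in probability}\;.
\]
\end{proposition}

\begin{proof}
We first simplify $\cK$. Keep only the entries of $h$ in $S$ and the $\lceil Mn\rceil$ largest ones
outside $S$, and pass to a net in the ball of radius $B$ of this coordinate subspace. By
Lemma~\ref{le:basic} this changes $Fh$ and $Gh$ arbitrarily little, if $M$ is large and the net is
fine. We may therefore assume that $\cK$ is a set of at most $e^{B'm}$ vectors of norm at most $B$,
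with a constant $B'$.

Next let $D=\{i:\abs{h_i}>n^{-1/4}\}$, so that $\abs D\le B^2\sqrt n$. Round the entries of $h$ in
$D$ towards zero to multiples of $1/n$. This changes $Fh$ and $Gh$ by $o(1)$. The pair $(D,h_D)$ now
takes only $\exp(O(\sqrt n\log N))=e^{o(m)}$ values, and we split $\cK$ into classes accordingly. It
suffices to prove the following for every $\kappa>0$: the minima of $\norm{Fh}^2$ and $\norm{Gh}^2$
over one class $\cK'$ differ by $O(\kappa)$, except with probability $O(e^{-cm})$, uniformly in the
class.

Fix $\theta=B'/\kappa$. For a matrix $H$ with rows $m^{-1/2}X_i$ define
\[
\Phi(H):=-\frac1{\theta m}\log\sum_{h\in\cK'}\exp\Bigl(-\theta\sum_{i=1}^m\langle X_i,h\rangle^2\Bigr)\;.
\]
Then $\Phi(H)$ differs from $\min_{\cK'}\norm{Hh}^2$ by at most $\kappa$. We consider matrices for
which the entries of the $X_i$ are independent, and each entry is standard normal or distributed as
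$\xi$. For every $i$, the quantity $\theta m\Phi(H)$ is the sum of a term that does not involve
$X_i$ and of
\[
Y_i:=-\log\int e^{-\theta\langle X_i,h\rangle^2}\,d\nu_i(h)\,,
\]
where $\nu_i$ is a probability measure on $\cK'$ determined by the other rows. By Jensen's
inequality, $0\le Y_i\le\theta\int\langle X_i,h\rangle^2d\nu_i(h)$. The variables
$\langle X_i,h\rangle$ are uniformly subgaussian. Hence $\E e^{c'Y_i}\le2$ conditionally on the other
rows, for some constant $c'>0$. If we reveal the rows one at a time, the martingale differences of
$\theta m\Phi(H)$ are therefore conditionally subexponential, and Bernstein's inequality gives
\begin{equation}\label{eq:conc}
\Prob\bigl(\abs{\Phi(H)-\E\Phi(H)}>\kappa\bigr)\le2e^{-cm}\;.
\end{equation}
It remains to show that $\E\Phi(F)$ and $\E\Phi(G)$ differ by $O(\kappa)+o(1)$.

Let $\tilde F$ have the columns of $F$ in $D$ and those of $G$ outside $D$. We pass from $F$ to
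$\tilde F$ row by row. Conditionally on the other rows, the $l$-th moment of $e^{-Y_i}$ is an average
of the numbers
\[
\E\exp\Bigl(-\theta\sum_{r=1}^l\langle X_i,h^r\rangle^2\Bigr)\,,\qquad h^1,\dots,h^l\in\cK'\;.
\]
Replace the entries of $X_i$ outside $D$ by normal variables, one at a time. The first two moments
agree. By Taylor's formula, the total change of each of these numbers is at most a constant,
depending on $l$ and $\theta$, times
\[
\sum_{r=1}^l\sum_{j\notin D}\abs{h_j^r}^3\le lB^2n^{-1/4}\;.
\]
Thus every fixed moment of $e^{-Y_i}\in(0,1]$ changes by $o(1)$. By the Weierstrass theorem the same
is true for $\E\min\{Y_i,T\}$ with $T$ fixed, and by the exponential moment bound also for $\E Y_i$.
These estimates are uniform in $\nu_i$. Summation over the rows shows that
$\E\Phi(F)-\E\Phi(\tilde F)\to0$.

Finally, let $x=h_D$ be the common part of the vectors in $\cK'$. We have
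$\tilde Fh=Fx+Gh_{D^c}$ and $Gh=Gx+Gh_{D^c}$. The columns of $G$ outside $D$ are independent of $Fx$
and $Gx$, and their joint law is invariant under rotations of $\R^m$. The minima of
$\norm{\tilde Fh}$ and $\norm{Gh}$ can therefore be coupled such that they differ by at most
$\bigl\lvert\norm{Fx}-\norm{Gx}\bigr\rvert$. This difference tends to zero in probability, uniformly in $x$, and
both minima are bounded in probability. With \eqref{eq:conc} we conclude that
$\E\Phi(\tilde F)-\E\Phi(G)=O(\kappa)+o(1)$.
\end{proof}

\begin{proposition}\label{pr:general}
Proposition~\ref{pr:nsp} holds for every $F$ satisfying Assumption~\ref{as:main}. Moreover, there is
a constant $B_0$ such that with high probability
\begin{equation}\label{eq:norm}
\norm h^q\le B_0\bigl(\norm{Fh}^q+\cR(h_{S^c})\bigr)\qquad\text{for all }S\in\cS\,,\ h\in\R^N\;.
\end{equation}
\end{proposition}

\begin{proof}
Consider the unit vectors $e$ supported in a set $S\cup U$ with $S\in\cS$ and $\abs U\le2n$.
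Lemma~\ref{le:entropy} with $J=0$ and $\varepsilon=1$ gives $\norm{Ge}\ge\rho(\tau+3)$. By
Proposition~\ref{pr:univ}, with high probability $\norm{Fe}\ge c:=\rho(\tau+3)/2$ for all these
vectors. Given $h$, let $U$ index the $\lceil n\rceil$ largest entries of $h_{S^c}$, and put
$z'=h_{(S\cup U)^c}$. Then
\[
\norm h\le c^{-1}\bigl(\norm{Fh}+\norm{Fz'}\bigr)+\norm{z'}\,,
\]
and \eqref{eq:norm} follows from Lemma~\ref{le:basic}.

For the proof of \eqref{eq:nsp} we may assume $\norm{h_S}=1$, $\cR(h_{S^c})\le\Gamma$, and
$\norm{Fh}\le1$. By \eqref{eq:norm}, then $\norm h\le B$ for a constant $B\ge1$. For each of the
finitely many positive multiples $b\le\Gamma+\kappa$ of $\kappa$, let
\[
\cK_b=\bigl\{h:\norm h\le B,\text{ and }\norm{h_S}=1,\ \cR(h_{S^c})\le b\text{ for some }S\in\cS\bigr\}\;.
\]
By Propositions~\ref{pr:nsp} and~\ref{pr:univ}, with high probability
$b+\Gamma\norm{Fh}^q\ge\Gamma\rho(\tau)^q-2\kappa$ on each $\cK_b$. Taking the smallest $b$ with
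$b\ge\cR(h_{S^c})$, we obtain \eqref{eq:nsp} with $3\kappa$ in place of $\kappa$.
\end{proof}

\section{Convergence Rates for Sparse Solutions}

We define the \emph{effective sparsity} $s_q(u^\dagger)$ of a vector $u^\dagger\neq0$ by
\begin{equation}\label{eq:sq}
s_q(u^\dagger)^{1-q/2}:=\sup_{h\neq0}\frac{\cR_q(u^\dagger)-\cR_q(u^\dagger+h)}{\norm h^q}\;.
\end{equation}
The supremum can be restricted to vectors supported in the support $S$ of $u^\dagger$. The numerator
is at most $\cR_q(h_S)\le\abs S^{1-q/2}\norm h^q$, and therefore $s_q(u^\dagger)\le\abs S$. If the
non-zero entries have equal modulus, then the choice $h=-u^\dagger$ gives equality.

From now on $F$ is a matrix as in the first part of Assumption~\ref{as:main}, and
\begin{equation}\label{eq:regime}
s\to\infty\,,\qquad\frac sN\to0\,,\qquad\frac{m}{s\log(N/s)}\to\mu\in(0,\infty)\;.
\end{equation}
Then $L/\log(N/s)\to1$ and $s/n\to\sigma:=1/\mu$. In particular, the second part of
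Assumption~\ref{as:main} holds.

\begin{theorem}[Individual Recovery]\label{th:ind}
Let $u^\dagger\in\R^N$ be deterministic with $o(m)$ non-zero entries, and let \eqref{eq:regime} hold
with $s=s_q(u^\dagger)$. Put $v=Fu^\dagger$.
\begin{enumerate}
\item If $\mu>c_q$, then there is a constant $K$, independent of $N$, such that the following holds
with high probability. The vector $u^\dagger$ is the unique $\cR_q$-minimizing solution of $Fu=v$,
and the parameter choice $\alpha=n^{q/2-1}\delta^{p-q}$ gives
\[
\norm{u_\alpha^\delta-u^\dagger}\le K\delta
\]
for all $\delta>0$ and all $v^\delta$ with $\norm{v^\delta-v}\le\delta$.
\item If $\mu<c_q$, then for every $K$ with high probability there are $\delta>0$ and $v^\delta$ with
$\norm{v^\delta-v}\le\delta$ such that
\[
\norm{u_\alpha^\delta-u^\dagger}>K\delta\qquad\text{for all }\alpha>0\;.
\]
If $F$ is Gaussian, then with high probability $u^\dagger$ is not an $\cR_q$-minimizing solution.
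\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the support of $u^\dagger$, let $\cS=\{S\}$, and let $\tau=0$. The condition $\mu>c_q$
then reads
\begin{equation}\label{eq:cond}
\sigma^{1-q/2}<\Gamma\rho(\tau)^q\;.
\end{equation}

Assume \eqref{eq:cond}. By Proposition~\ref{pr:general} there is a constant $\vartheta<1$ such that
with high probability
\[
(s/n)^{1-q/2}\norm{h_S}^q\le\vartheta\bigl(\cR(h_{S^c})+\Gamma\norm{Fh}^q\bigr)\qquad\text{for all }h\;.
\]
The definition \eqref{eq:sq} now implies
\[
\cR(u^\dagger+h)-\cR(u^\dagger)\ge\cR(h_{S^c})-(s/n)^{1-q/2}\norm{h_S}^q
\ge(1-\vartheta)\cR(h_{S^c})-\Gamma\norm{Fh}^q\;.
\]
With \eqref{eq:norm}, $\beta_1=(1-\vartheta)/B_0$, and $\beta_2=\Gamma+1$ we arrive at
\begin{equation}\label{eq:vi}
\cR(u)-\cR(u^\dagger)\ge\beta_1\norm{u-u^\dagger}^q-\beta_2\norm{F(u-u^\dagger)}^q\qquad\text{for all }u\in\R^N\;.
\end{equation}
This is a global form of the variational inequality in \cite[Assumption 1]{GHS08}, with both
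exponents equal to $q$. It shows that $u^\dagger$ is the unique $\cR_q$-minimizing solution.

Put $t=\norm{Fu_\alpha^\delta-v^\delta}/\delta$. Since $\alpha\cR_q=\delta^{p-q}\cR$, the inequality
$\mathcal T(u_\alpha^\delta)\le\mathcal T(u^\dagger)$ and \eqref{eq:vi} yield
\[
\beta_1\bigl(\norm{u_\alpha^\delta-u^\dagger}/\delta\bigr)^q\le1+\beta_2(1+t)^q-t^p\;.
\]
The right hand side is bounded above for $t\ge0$, because $p>q$. This proves the first part.
\smallskip

Now let $\mu<c_q$, so that \eqref{eq:cond} holds with the reverse strict inequality. Let $\kappa>0$ be
small. Choose $x\neq0$ supported in $S$ with
\begin{equation}\label{eq:x}
\cR(u^\dagger)-\cR(u^\dagger+x)\ge(1-\kappa)(s/n)^{1-q/2}\norm x^q\;.
\end{equation}
We claim that for every $\eta>0$ with high probability there is $h$ such that
\begin{equation}\label{eq:competitor}
h_S=x\,,\qquad\cR(h_{S^c})\le\bigl(\Gamma\rho(\tau)^q+\kappa\bigr)\norm x^q\,,\qquad\norm{Fh}\le\eta\norm x\;.
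\end{equation}
For Gaussian $F$ this holds even with $\eta=0$, by Proposition~\ref{pr:greedy} with $y=Fx$ and the
fact that $\norm{Fx}/\norm x\to1$. By \eqref{eq:norm}, the vector obtained in this way satisfies
$\norm h\le B\norm x$ with a constant $B$. For general $F$ we apply Proposition~\ref{pr:univ} to the
set of all $h/\norm x$ for which this bound and the first two conditions in \eqref{eq:competitor}
hold.

If $\kappa$ is small, then \eqref{eq:x} and \eqref{eq:competitor} give
$\cR(u^\dagger)-\cR(u^\dagger+h)\ge c\norm x^q$, with $c>0$ independent of $\eta$ and $N$. This proves
the statement on Gaussian matrices. In general, take $v^\delta=F(u^\dagger+h)$ and
$\delta=\eta\norm x$. For every $\alpha>0$ we have $\cR(u_\alpha^\delta)\le\cR(u^\dagger+h)$, and by
\eqref{eq:sq}
\[
(s/n)^{1-q/2}\norm{u_\alpha^\delta-u^\dagger}^q\ge\cR(u^\dagger)-\cR(u_\alpha^\delta)\ge c\,(\delta/\eta)^q\;.
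\]
The second part follows by choosing $\eta$ small.
\end{proof}

\begin{theorem}[Uniform Recovery]\label{th:unif}
Let \eqref{eq:regime} hold with integers $s$.
\begin{enumerate}
\item If $\mu>C_q$, then with high probability the first conclusion of Theorem~\ref{th:ind} holds
simultaneously for all $u^\dagger$ with at most $s$ non-zero entries, with one constant $K$.
\item If $\mu<C_q$, then for every $K$ with high probability there is a vector $u^\dagger$ with $s$
non-zero entries for which the second conclusion of Theorem~\ref{th:ind} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cS$ consist of all sets of cardinality $s$. By \eqref{eq:count} we can take $\tau=\sigma$. The
left hand side of \eqref{eq:cond} then increases with $\sigma$, and the right hand side decreases.
With $\zeta=\rho(\sigma)^2$, equality holds if and only if
\[
\tfrac12(\zeta-1-\log\zeta)=\sigma=\zeta^{q/(2-q)}/c_q\;.
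\]
By \eqref{eq:cq} this means $\sigma=1/C_q$. Hence \eqref{eq:cond} is equivalent to $\mu>C_q$.

In this case the proof of \eqref{eq:vi} applies to all $s$-sparse vectors at once, because
$s_q(u^\dagger)\le s$ and Proposition~\ref{pr:general} covers all $S\in\cS$. This proves the first
part.

Let $\mu<C_q$, and let $F$ first be Gaussian. Choose $S$ and $x=s^{-1/2}\mathbf 1_S$ as in
Lemma~\ref{le:head}, using only the first half of the columns. Proposition~\ref{pr:greedy}, applied to
$y=Fx$ and the second half, gives \eqref{eq:competitor} with $\eta=0$. For general $F$ we apply
Proposition~\ref{pr:univ} to the set of all $h$ with $\norm h\le B$ that satisfy
$h_S=s^{-1/2}\mathbf 1_S$ and $\cR(h_{S^c})\le\Gamma\rho(\sigma)^q+\kappa$ for some $S\in\cS$. This
gives \eqref{eq:competitor} for every $\eta>0$. The vector $u^\dagger=-x$ satisfies \eqref{eq:x}, and
the proof ends as before.
\end{proof}

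For entries of equal modulus the transition is as abrupt as possible. Below the threshold the
reconstruction almost vanishes on the true support.

\begin{proposition}\label{pr:nothing}
Let $F$ be Gaussian, let \eqref{eq:regime} hold with $\mu<c_q$, and let $u^\dagger$ be a
deterministic unit vector whose support $S$ carries $s$ entries of equal modulus. Then
$\norm{u_S}\to0$ in probability, uniformly over the $\cR_q$-minimizing solutions $u$ of
$Fu=Fu^\dagger$.
\end{proposition}

\begin{proof}
Put $x=u_S-u^\dagger$. By Propositions~\ref{pr:nsp} and~\ref{pr:greedy},
\[
\cR(u_S)+\bigl(\Gamma-o(1)\bigr)\norm x^q\le\cR(u)\le\Gamma+o(1)
\]
in probability. On the other hand, $\cR(u_S)\ge(s/n)^{1-q/2}(1-\norm x^q)_+$, and
$(s/n)^{1-q/2}$ tends to a limit larger than $\Gamma$. It follows that $\norm x\to1$ and
$\cR(u_S)\to0$. Hence $\sqrt s\,\abs{u_i}\to0$ uniformly on a set $S'\subset S$ of $s-o(s)$ indices.
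This gives $\norm{u_{S'}}\to0$ and $\norm{x_{S'}}\to1$. Consequently the restrictions of both $x$ and
$u^\dagger$ to $S\setminus S'$ tend to zero in norm, and so does that of $u$.
\end{proof}

\begin{remark}
The effective sparsity can be much smaller than the size of the support. Let the non-zero entries of
$u^\dagger$ have the moduli $e^{-i/k}$, $1\le i\le l$, where $1\le k\le l$. Each term in the numerator
of \eqref{eq:sq} is at most $\min\{\abs{u_i^\dagger}^q,\abs{u_i^\dagger}^{q-1}\abs{h_i}\}$. Use the
first bound where $\abs{u_i^\dagger}\le\norm h/\sqrt k$, and the second bound with the Cauchy--Schwarz
inequality elsewhere. This shows $s_q(u^\dagger)=O(k)$. Deleting the $k$ largest entries shows that
this is the correct order. If $k\to\infty$ and $k\ll l\ll k\log(N/k)$, then $O(k\log(N/k))$
measurements suffice. This is a vanishing fraction of the number $2l\log(N/l)$ belonging to $q=1$.
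\end{remark}

\begin{remark}
No relation between the speeds of $s\to\infty$ and $s/N\to0$ is required in \eqref{eq:regime}. By a
diagonal argument, the theorems therefore also cover the iterated limit of \cite{DT09}, in which first
$N\to\infty$ with $m/N$ and $s/N$ fixed, and then $m/N\to0$.
\end{remark}

\section{Conclusion}

We have determined how many random measurements $l^q$ regularization with $0<q<1$ needs in order to
converge linearly, with a constant independent of the dimension, to a sparse solution. The answer is
$c_q\,s\log(N/s)$ for a given vector of effective sparsity $s$, and $C_q\,s\log(N/s)$ for all
$s$-sparse vectors. It does not depend on the subgaussian law of the measurements. Asymptotically,
the exponent $q=0.9$ already saves about half of the measurements needed for $q=1$, and $q=1/2$ saves
more than four fifths.

The results concern global minimizers and make no claim about computing them. For non-Gaussian
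matrices below the threshold we have proved the loss of stability, but not the failure of recovery
from exact data. The thresholds for a fixed positive ratio $s/N$ are not determined here.

\end{document}
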